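\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pol}{{\rm Pol\,}}
\newcommand{\A}{{\cal A}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Regular polygon spaces have no periodic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find quadratic relations that hold in the equivariant quantum cohomology
of a regular polygon space, whichever circle acts on it. They imply that for
odd $n\geq5$ the regular $n$-gon space has no nontrivial symplectic circle
action, which answers a question of Hausmann and Tolman. Thus a smooth
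polygon space of positive dimension has a periodic Hamiltonian exactly when
two of its edges differ in length. More generally, on every smooth polygon
space, every maximal bending torus is a maximal Hamiltonian torus.
\end{abstract}

\section{The results}

The polygon spaces of \cite{Kl,KM,HK1} carry many circle actions, the
{\em bending flows}; any two edges of different lengths give one. Hausmann
and Knutson \cite{HK3} proved that the regular pentagon space has no
symplectic circle action of any kind. Hausmann and Tolman
\cite[Theorem B]{HT} extended this: on a space of $m$-gons, a maximal bending
torus of dimension at least $m-5$ is maximal among all Hamiltonian tori.
They left open the case of regular polygons with more than five edges
\cite[5.2]{HT}. Theirs is the strongest earlier result we know of. Through
the pentagon case, it rests on Karshon's classification \cite{Ka} in
dimension four.

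We remove the restrictions on dimension. First, {\em for every odd $n\geq5$
the regular $n$-gon space has no periodic Hamiltonian}
(theorem \ref{regular}). Second, {\em on every smooth polygon space, every
maximal bending torus is a maximal Hamiltonian torus} (theorem \ref{bending}).
The first statement is the case of a zero-dimensional torus. The second also
requires a study of the singular spaces of regular polygons with an even
number of edges.

Nearby symplectic forms do admit circle actions, so the underlying manifold
gives no obstruction. We use holomorphic spheres, which were applied to
circle actions in \cite{KK,MT} and to families of symplectic manifolds in
\cite{LO}. A count of spheres of low degree produces quadratic relations in
equivariant quantum cohomology. Following an idea of Givental and Kim
\cite{GK}, we treat these relations as commuting Hamiltonians. Their flows
turn one nonzero weight at a fixed point into more weights than the
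cohomology ring has room for.

Maximal tori need not all have the same dimension. We do not decide whether
the {\em largest} dimension of a Hamiltonian torus is always attained by a
bending torus.

\section{Polygon spaces and their rational curves}

Cohomology has complex coefficients unless otherwise stated, and degrees are
halved, so that $H^2$ has degree $1$. A {\em sign vector} is an element of
$\{\pm1\}^n$. We write $\one=(1,\ldots,1)$, and $e_j$ for the standard basis
vectors.

\subsection{Polygon spaces.}\label{polygons}
For positive $a=(a_1,\ldots,a_n)$, the space $\pol(a)$ consists of the tuples
of vectors $\rho_j\in\R^3$ with $|\rho_j|=a_j$ and $\sum\rho_j=0$, modulo
$SO(3)$. It is a symplectic quotient of a product of spheres, and we give the
$j$th sphere area $2a_j$. A set of edges is {\em short} or {\em long} if its
total length is less or greater than that of its complement. A polygon is
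{\em lined} if all its edges lie on one line.

We call $M=\pol(a)$ {\em smooth} if it is nonempty and contains no lined
polygon. It is then a simply connected K\"ahler manifold of complex dimension
$n-3$, the quotient by $PGL_2(\C)$ of the set of $n$-tuples of points of
$\C P^1$ in which only short sets of points coincide \cite{Kl,KM}. Let $x_j$
be the Euler class of the plane bundle $\rho_j^\perp$, which is the tangent
line to $\C P^1$ at the $j$th point. We use the following facts from
\cite{Kl} and \cite[\S\S6--7]{HK2}.
\begin{enumerate}
\item $H^*(M;\Z)$ has no torsion, and the $x_j$ generate $H^*(M)$. Moreover
$[\omega]=\sum a_jx_j$ and $c_1(M)=\sum x_j$.
\item The square $x_j^2$ does not depend on $j$.
\item $x_j+x_l$ is twice the class of the divisor on which the $j$th and
$l$th points coincide. Hence $\prod_{j\in L-\{l\}}(x_j+x_l)=0$ whenever $L$
is long and $l\in L$.
\end{enumerate}
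We identify a class $b\in H_2(M;\Z)$ with the vector of integers
$b_j=\langle x_j,b\rangle$. These all have the same parity, by the third
fact. For any $b\in\Z^n$ we call $a\cdot b$ its area and put
$c_1(b)=\sum b_j$.

\subsection{Rational curves.}\label{curves}
From here to the end of section \ref{quantum}, let $n\geq5$ and
$$M=\pol(a),\qquad a=(1,\ldots,1,1+\delta),$$
where $\delta=0$ if $n$ is odd, and $\delta\in(0,1)$ is rational if $n$ is
even. Put
$$E=\{b\in\Z^n : c_1(b)\geq0,\ a\cdot b>0\}.$$
Fix a set $L$ of $\lceil n/2\rceil$ edges containing the $n$th. It is long,
and its proper subsets are short. Let $\beta$ be the sign vector equal to $1$
exactly on $L$.

Note that {\em $\beta$ is not a sum of two or more elements of $E$}. For odd
$n$ it has area $1$, and areas are integers. For even $n$ it has $c_1=0$ and
area $\delta$, so each summand would have $c_1=0$ and area at least $\delta$.

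\begin{Lemma}\label{count}
Consider stable holomorphic maps of genus zero to $M$.
\begin{enumerate}
\item Those with $c_1=1$ have a sign vector as their class.
\item Those with $c_1=2$ passing through a generic point are $n$ embedded
regular spheres, one in each class $2e_j$.
\item Those of class $\beta$ are regular, and are the lines of a projective
space $P\subset M$ of dimension $|L|-2\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A nonconstant holomorphic sphere of class $b$ gives a Hirzebruch surface
$F_e$ with $n$ sections, of self-intersections $b_1,\ldots,b_n$. If $e=0$,
the $b_j$ are even, nonnegative and not all zero. If $e>0$, let $S$ index the
sections equal to the negative section. Then $b_j=-e$ on $S$ and $b_j\geq e$
elsewhere. As $S$ is short,
$$c_1(b)\geq e(n-2|S|)\geq0.$$
So $b\in E$ in all cases. If $c_1(b)=0$, then $n$ is even and $n/2\geq3$ of
the points coincide all along the sphere. If $c_1(b)=1$, then $n$ is odd,
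$e=1$, and $b$ is a sign vector. This proves (1).

A sphere through a configuration of distinct points has $e=0$, or else
$|S|\leq1$ and $c_1\geq n-2>2$. So if its Chern number is at most $2$, one
point runs once over $\C P^1$ while the others stay fixed. No three points
ever coincide on this sphere, so it meets no sphere with $c_1=0$. This gives
the curves in (2).

A stable map of class $\beta$ has one nonconstant component, with $e=1$ and
$S$ the complement of $L$. It lies in the locus $P$ where the points of $S$
coincide. Placing these at infinity, we see that $P$ is the space of
nonconstant $|L|$-tuples in $\C$ modulo affine maps. This is a projective
space, on which each $\beta_jx_j$ is the hyperplane class. So the curves in
(3) are its lines.

Finally, the pullback of $TM$ to a sphere is a quotient of
$\bigoplus{\cal O}(b_j)$. In (2) and (3) all $b_j\geq-1$, so $H^1$ vanishes
and the spheres are regular.
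\end{proof}

In particular the $x_j$ are linearly independent, since they are dual to the
classes $2e_j$ up to a factor of $2$.

\section{Circle actions and quantum cohomology}\label{quantum}

Let a circle act on $M$ symplectically, hence in a Hamiltonian way. Then
$H^*_{S^1}(M)$ is a free $\C[t]$-module whose quotient by $t$ is $H^*(M)$
\cite{Ki}. Choose equivariant lifts of the $x_j$, still written $x_j$; each
is unique up to a multiple of $t$. At a point of a fixed component $F$, the
class $x_j$ restricts to $w_j(F)t$ for some number $w_j(F)$. Up to sign and
an additive constant, the Hamiltonian takes the value $a\cdot w(F)$ on $F$.

\subsection{Quantum multiplication.}
The equivariant two-point Gromov--Witten invariants of genus zero define
$\C[t]$-linear operators $\Gamma_b$ on $H^*_{S^1}(M)$, one for each class
$b\neq0$. Equivariant quantum cohomology goes back to \cite{GK}. For its
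construction on any closed Hamiltonian manifold, and the equivariant
Kontsevich--Manin axioms, see \cite{HS} and \cite[\S5, Prop.~5.17]{Hi}. We
need only these standard properties.
\begin{enumerate}
\item[(Q1)] $\Gamma_b$ has degree $1-c_1(b)$, and modulo $t$ it is given by
the ordinary invariants. It is unchanged by equivariant deformation of the
symplectic form. It vanishes if, for some invariant compatible almost complex
structure, no stable map of genus zero has class $b$.
\item[(Q2)] $\Gamma_b(1)=0$ and $\Gamma_b(x_j)=b_j\gamma_b$, where $\gamma_b$
is the class of degree $2-c_1(b)$ defined by the one-point invariants.
\item[(Q3)] The operators of quantum multiplication
$$X_j=x_j+\sum_b b_j\,q^b\,\Gamma_b,\qquad q^b=q_1^{b_1}\cdots q_n^{b_n},$$
commute with one another.
\end{enumerate}

\begin{Definition}
The action is {\em admissible} if every $b$ with $\Gamma_b\neq0$ has
$c_1(b)\geq0$, and is a multiple of a sign vector when $c_1(b)=0$.
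\end{Definition}

For odd $n$ every action is admissible, because $c_1(b)$ is the area of $b$.
We assume admissibility for the rest of this section.

Let $\Lambda$ be the ring of series $\sum\lambda_bq^b$, over
$b\in E\cup\{0\}$, with finitely many terms of area below any given bound.
It is a local ring, complete for the filtration by area; call its maximal
ideal $\mm$. By Gromov compactness the $X_j$ have coefficients in $\Lambda$.
Write $\theta_j=q_j\,\partial/\partial q_j$.

We will mostly set $t=1$, that is, work in $V=H^*_{S^1}(M)/(t-1)$. A nonzero
homogeneous class remains nonzero in $V$. By the localization theorem, $V$ is
the cohomology ring of the fixed set. It is generated by the $x_j$, and its
maximal ideals are the points $w(F)$.

Let $\A$ be the commutative $\Lambda$-algebra of operators on
$V\otimes\Lambda$ generated by the $X_j$. Evaluation at $1$ maps $\A$ onto
$V\otimes\Lambda$ by Nakayama's lemma, and is then injective by
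commutativity. Thus $\A$ is a free $\Lambda$-module and $\A/\mm\A=V$. A
{\em relation} is a polynomial $f\in\Lambda[x_1,\ldots,x_n]$ with $f(X)=0$.
Since $X_j(1)=x_j$, a relation of degree at most $1$ in $x$ is zero.

\subsection{Quadratic relations.}
Relations in quantum cohomology are closed under Poisson bracket (see
\cite{GK}). The case we need has a short direct proof.

\begin{Lemma}\label{deriv}
Suppose $K-U$ is a relation, where $U\in\Lambda$ and
$K=\sum_j(k_jx_j^2+m_jx_j)$ has complex coefficients. Then $\A$ has a
continuous derivation $D$ with
$$D(\lambda)=\sum_j\frac{\partial K}{\partial x_j}(X)\,\theta_j\lambda
\quad(\lambda\in\Lambda),\qquad D(X_i)=\theta_iU.$$
\end{Lemma}

\begin{proof}
Let $\theta_j$ act on the matrix entries of operators, and for $Y\in\A$ put
$$D(Y)=\sum_j k_j\big(X_j\,(\theta_jY)+(\theta_jY)\,X_j\big)
+\sum_j m_j\,\theta_jY.$$
The Leibniz rule holds because elements of $\A$ commute with $X_j$. The
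formula for $D(\lambda)$ is clear. From (Q3) we have
$\theta_jX_i=\theta_iX_j$, so $D(X_i)=\theta_i(K(X))=\theta_iU$. Hence $D$
maps $\A$ to itself.
\end{proof}

\begin{Lemma}\label{quadrics}
The lifts $x_j$ can be chosen so that $X_j^2-4q_j^2$ does not depend on $j$.
\end{Lemma}

\begin{proof}
The class $x_j^2-x_1^2$ is divisible by $t$, so in $V$ it equals an affine
function $\ell_j(x)$. By (Q2),
$$X_j^2(1)=x_j^2+\sum_b b_j^2\,\gamma_b\,q^b.$$
In the difference of two such expressions the multiples of sign vectors
cancel. By admissibility and degree, the remaining classes have $c_1=1$ or
$2$. We apply lemma \ref{count} to them. If $c_1(b)=2$, then $\gamma_b$ is a
number, equal to $1$ for the classes $2e_j$ and to $0$ otherwise. If
$c_1(b)=1$, then $\gamma_b$ vanishes modulo $t$, so it is again a number in
$V$. Put
$$K_j=x_j^2-\ell_j(x),\qquad U_j=4q_j^2+{\sum}'\,b_j^2\gamma_b\,q^b,$$
where the sum is over the classes with $c_1(b)=1$ that are not sign vectors.
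Then $(K_j-K_l)-(U_j-U_l)$ is a relation for all $j,l$.

Take distinct $i,j,l$, and apply the derivation given by the relation for
$(j,l)$ to the relation for $(i,l)$. The result is a relation of degree at
most $1$, so it is zero. Write $U_j^b$ for the coefficient of $q^b$ in $U_j$,
and $\partial_b=\sum_p b_p\,\partial/\partial x_p$. The coefficient of $q^b$
gives
$$(U_j^b-U_l^b)\;\partial_b(K_i-K_l)=(U_i^b-U_l^b)\;\partial_b(K_j-K_l).$$
If $c_1(b)=1$, all entries of $b$ are odd. The coefficient of $x_i$ gives
$2b_i(U_j^b-U_l^b)=0$, so the sums $\sum'$ cancel from $U_j-U_l$. For
$b=2e_j$ we find that $x_j$ has the same coefficient in $\ell_i$ as in
$\ell_l$. Hence $\ell_j=\ell+2s_jx_j+{\rm constant}$, for some numbers $s_j$
and a linear form $\ell$ independent of $j$. Replacing the lift $x_j$ by
$x_j-s_jt$, we obtain constants $\kappa_j$ with
$$X_j^2-X_l^2=4q_j^2-4q_l^2+\kappa_j-\kappa_l.$$

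It remains to show that $\kappa_j=\kappa_l$. Let $\Gamma=\Gamma_\beta$. By
lemma \ref{count}, modulo $t$ it sends a class $\alpha$ to
$(\int_P\alpha)[P]$, so $\Gamma\neq0$ on $V$. Since $\beta$ is not a sum of
elements of $E$, the coefficients of $q^\beta$ in the last equation and in
$X_jX_l=X_lX_j$ give
$$\beta_j(x_j\Gamma+\Gamma x_j)=\beta_l(x_l\Gamma+\Gamma x_l),\qquad
\beta_j(x_j\Gamma-\Gamma x_j)=\beta_l(x_l\Gamma-\Gamma x_l).$$
Adding, $\beta_jx_j\Gamma=\beta_lx_l\Gamma$. Therefore
$(\kappa_j-\kappa_l)\Gamma=(x_j^2-x_l^2)\Gamma=0$.
\end{proof}

We use these lifts from now on. Reducing modulo $\mm$, and applying
lemma \ref{deriv} with $K=(x_j^2-x_l^2)/2$, we get the following.

\begin{Corollary}\label{flows}
Each $w(F)$ is a multiple of a sign vector. The operator $D_j-D_l$, where
$D_j=x_j\theta_j+4q_j^2\,\partial/\partial x_j$, induces a continuous
derivation $D_{jl}$ of $\A$.
\end{Corollary}

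\subsection{The weights at the fixed points.}
Call a sign vector $\eps$ {\em positive} if $\eps_n=1$ and $a\cdot\eps>0$.
Positive sign vectors belong to $E$.

\begin{Lemma}\label{key}
If $w(F)=u_0\eps$ with $\eps$ positive, then $u_0=0$.
\end{Lemma}

\begin{proof}
Suppose $u_0\neq0$. We will show that a certain polynomial vanishes at
$u_0\eta$ for {\em every} positive $\eta$, and that this is impossible. For
a sign vector $\eta$, the conic $x_j^2-4q_j^2=u^2$ is parametrized by
\begin{equation}\label{param}
x_j=\eta_j\,u\,\frac{1+\zeta_j^2}{1-\zeta_j^2},\qquad
q_j=\frac{u\,\zeta_j}{1-\zeta_j^2}.
\end{equation}
Let $\Lambda'$ be a copy of $\Lambda$ in the variables $\zeta$, with maximal
ideal $\mm'$.

\smallskip\noindent{\em Step 1: the algebra near $w(F)$.}
As $\Lambda$ is complete, $\A$ is a product of local algebras indexed by the
maximal ideals of $V$. The factor $\A_F$ at $w(F)$ is free over $\Lambda$, of
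some rank $r\geq1$. In it, $X_j^2-4q_j^2$ has a unique square root $u$ with
residue $u_0$. The elements $\eps_jX_j+u$ are units, so we can make $\A_F$ a
$\Lambda'$-algebra by
$$\zeta^b=q^b\prod_j\Big(\frac{2}{\eps_jX_j+u}\Big)^{b_j}.$$
Equations (\ref{param}) then hold in $\A_F$, with $\eta=\eps$ and $X_j$ in
place of $x_j$. Modulo $\mm$ we have $\eps_jX_j=u$, so
$\A_F/\mm\A_F=\C[u]/(u-u_0)^r$. Each $\zeta^b$ is $q^b$ times a unit.
Induction on area therefore shows that $1,u,\ldots,u^{r-1}$ is a basis of
$\A_F$ over $\Lambda'$, as it is over $\Lambda$. Thus
$$\A_F=\Lambda'[u]/(g),\qquad g\equiv(u-u_0)^r \pmod{\mm'},$$
for a unique monic polynomial $g$ of degree $r$.

The derivation $D_{jl}$ kills idempotents, so it acts on $\A_F$. It kills
$X_j^2-4q_j^2$, and therefore $u$. Using
$4q_j^2=(\eps_jX_j+u)(\eps_jX_j-u)$, we compute
$$D_{jl}\,\zeta^b=u\,(\eps_jb_j-\eps_lb_l)\,\zeta^b.$$
Applying $u^{-1}D_{jl}$ to $g(u)=0$ gives an equation for $u$ of degree less
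than $r$, whose coefficients must vanish. So $g$ involves only monomials
$\zeta^b$ for which $\eps_jb_j$ is independent of $j$. Since $a\cdot\eps>0$,
these are the nonnegative powers of $\zeta^\eps$. Put
$Y_\eta=(\prod_j\eta_j)\,\zeta^\eta$. We have shown that
$$g=G(u,Y_\eps),\qquad G\in\C[[Y]][u]\ \hbox{monic},\qquad
G(u,0)=(u-u_0)^r.$$

\smallskip\noindent{\em Step 2: a relation.}
The product $R=\prod_{j\in L-\{n\}}(x_j+x_n)$ has degree $k=|L|-1$ and
vanishes in $H^*(M)$. Restore $t$ for a moment, and give $q^b$ degree
$c_1(b)\geq0$. Choose monomials $M_\alpha(x)$ forming a basis of $H^*(M)$.
The classes $M_\alpha(X)(1)$ are then a homogeneous basis of
$H^*_{S^1}(M)\otimes\Lambda$ over $\Lambda[t]$. Expand $R(X)(1)$ in this
basis; the coefficients vanish modulo $t$ and $\mm$. Setting $t=1$, we get a
relation
$$f=f_0(x)+\sum_{b\in E}q^bf_b(x),\qquad \deg(f_0-R)<k,\qquad
\deg f_b+c_1(b)\leq k.$$
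Every $b$ that occurs has area at most $k+\delta b_n$. Hence {\em only
finitely many terms of $f$ have $b_n$ below any given bound}.

Substituting (\ref{param}) in $f$ gives a polynomial $f^\eta\in\Lambda'[u]$,
congruent to $f_0(u\eta)$ modulo $\mm'$. As $f$ is a relation, $f^\eps$ is
divisible by $G(u,Y_\eps)$.

\smallskip\noindent{\em Step 3: changing signs.}
In the variables $z_j=\eta_j\zeta_j^{\eta_j}$, equations (\ref{param}) become
$$x_j=u\,\frac{1+z_j^2}{1-z_j^2},\qquad q_j=\frac{u\,z_j}{1-z_j^2},$$
and $Y_\eta$ becomes $Y=z_1\cdots z_n$. These formulas no longer involve
$\eta$. Let $\cal R$ be the $\C$-algebra generated by $z_j^{\pm1}$ and
$(1-z_j^2)^{-1}$ for $j<n$. By the finiteness in step 2, substituting in $f$
gives an element $\hat f$ of ${\cal R}((z_n))[u]$.

Let $\eta$ be positive, so that $z_n=\zeta_n$. Expanding the elements of
$\cal R$ as Laurent series in $\zeta_1,\ldots,\zeta_{n-1}$ maps
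${\cal R}((z_n))$ injectively to formal sums of monomials in $\zeta$, and
takes $\hat f$ to $f^\eta$. Multiplication by a power series in $Y$ is given
by the same formula in ${\cal R}((z_n))$ as in $\Lambda'$; each coefficient
is a finite sum, because the exponents of $\zeta_n$ are bounded below. It
follows that the remainder of $\hat f$ on division by $G(u,Y)$ expands to the
remainder of $f^\eta$ on division by $G(u,Y_\eta)$.

Taking $\eta=\eps$, we see that the first remainder is zero. So
$G(u,Y_\eta)$ divides $f^\eta$ for every positive $\eta$. Reducing modulo
$\mm'$ gives $f_0(u_0\eta)=0$.

\smallskip\noindent{\em Step 4: the contradiction.}
Let $\eta$ run over the $2^k$ sign vectors equal to $1$ outside $L-\{n\}$.
They are all positive, since $L-\{n\}$ is short. The alternating sum
$$\sum_\eta\Big(\prod_j\eta_j\Big)f_0(u_0\eta)$$
is therefore zero. But monomials of degree less than $k$ contribute nothing
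to it, while $R$ contributes $(2u_0)^k\neq0$.
\end{proof}

\section{Regular polygon spaces have no periodic Hamiltonians}

The regular $n$-gon space is smooth exactly when $n$ is odd.

\begin{Theorem}\label{regular}
For odd $n\geq5$, every symplectic circle action on the regular $n$-gon space
is trivial.
\end{Theorem}

\begin{proof}
The action is admissible. Choose lifts as in lemma \ref{quadrics}, and let
$F$ be a fixed component. By corollary \ref{flows}, $w(F)=u_0\eps$. As $n$ is
odd, we may choose the sign of $\eps$ so that $\sum\eps_j>0$. The edges play
symmetric roles, so we may renumber them to have $\eps_n=1$. Then $\eps$ is
positive, and $w(F)=0$ by lemma \ref{key}. The Hamiltonian thus takes the
same value on all fixed components, including its maximum and its minimum.
It is therefore constant.
\end{proof}

If $a_i\neq a_j$, then $|\rho_i+\rho_j|$ generates a circle action, which is
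nontrivial when there are at least four edges \cite[Theorem A]{HT}. This
completes the picture.

\begin{Corollary}
A smooth polygon space of positive dimension admits a nontrivial symplectic
circle action if and only if its edge-lengths are not all equal.
\end{Corollary}

By bending $k$ disjoint pairs of slightly unequal edges, we also see that for
every $k\geq2$ the regular $(2k+1)$-gon form is a limit of forms with
effective Hamiltonian actions of a $k$-torus.

\section{Maximal bending tori are maximal Hamiltonian tori}

Now let $\pol(a)$ be any smooth polygon space, with $m$ edges.

\subsection{Bending tori.}
We recall what we need from \cite[\S2]{HT}. A set $I$ of edges is
{\em lopsided} if one of its edges is longer than all the others together.
The diagonal $\rho_I=\sum_{i\in I}\rho_i$ then never vanishes, and its length
generates the circle action that rotates the edges of $I$ about $\rho_I$. A
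{\em bending torus} is a torus generated by such actions.

Partition the edges into lopsided sets $I_1,\ldots,I_n$. Split each of these
into two lopsided sets, and continue until only singletons are left. The sets
that occur generate a bending torus $T$ of dimension $m-\max(3,n)$, and every
bending torus lies in one of this kind.

If we ignore the closing condition, the possible values of $|\rho_I|$ form an
interval $J_I$. Its upper end is the total length of $I$, and its lower end
is the length of the longest edge minus the lengths of the others. So
$J_{I_j}$ and $J_{I_l}$ are disjoint exactly when $I_j\cup I_l$ is lopsided.

\begin{Lemma}\label{moser}
Suppose $T$ is contained in a Hamiltonian torus $\hat T$ of $\pol(a)$. Then
for all $a'$ near $a$, the action of $T$ on $\pol(a')$ extends to an
effective Hamiltonian action of $\hat T$, depending smoothly on $a'$.
\end{Lemma}

\begin{proof}
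Identify the spaces $\pol(a')$ with $\pol(a)$, equivariantly for $T$ and
smoothly in $a'$. The average of the form $\omega_{a'}$ over $\hat T$ is
cohomologous to $\omega_{a'}$ and close to it. Moser's method gives a
$T$-equivariant symplectomorphism between the two forms, smooth in $a'$,
which we use to transport the action. The action is Hamiltonian because the
space is simply connected.
\end{proof}

\subsection{Reduction to regular polygons.}
Until theorem \ref{bending}, we assume the following, aiming at a
contradiction:
\begin{quote}
$(*)$ \ $n\geq4$, the intervals $J_{I_1},\ldots,J_{I_n}$ have a common point,
and $T$ lies in a Hamiltonian torus $\hat T$ of dimension $\dim T+1$.
\end{quote}

\begin{Lemma}\label{reduce}
After rescaling and slightly changing $a$, there are length vectors $a(c)$
and moment values $\nu(c)$, smooth in $c\in\R^n$ near $\one$, such that the
reduction of $\pol(a(c))$ by $T$ at $\nu(c)$ is $\pol(c)$. The torus $T$ acts
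freely over the polygons that are not lined. The Hamiltonian $h_c$ of the
residual circle $\hat T/T$ is, for $c=\one$, nonconstant with connected level
sets.
\end{Lemma}

\begin{proof}
Rescale so that the common point is $1$. In each $I_j$ that is not a
singleton, slightly lengthen an edge other than the longest. This extends
$J_{I_j}$ at both ends, so that $1$ lies in its interior. By lemma
\ref{moser}, $\hat T$ still acts. Working down from the $I_j$, choose values
$\nu_I$ for the lengths of all the diagonals, with $\nu_{I_j}=1$, so that
each splitting $I=I'\sqcup I''$ gives a nondegenerate triangle.

To define $a(c)$ and $\nu(c)$, reset to $c_j$ the length of $I_j$ if it is a
singleton, and the value $\nu_{I_j}$ if it is not. A polygon with moment
value $\nu(c)$ is built by attaching rigid nondegenerate triangles to the
polygon $(\rho_{I_1},\ldots,\rho_{I_n})\in\pol(c)$, and $T$ turns these
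triangles independently about their bases. This gives the first two
assertions; the symplectic forms agree by \cite[Prop.~2.4]{HT}.

The moment map of $\hat T$ has connected fibers, and its image is a convex
polytope \cite{At,GS1}, with nonempty interior since the action is
effective. This polytope projects onto that of $T$. The point $\nu(\one)$ is
interior to the latter, as $T$ acts freely somewhere over it. So the fiber of
the projection over $\nu(\one)$ is not a single point.
\end{proof}

For odd $n$ this already contradicts theorem \ref{regular}.

\subsection{An even number of edges.}
Let $n$ be even. The lined polygons of $\pol(\one)$ correspond to the pairs
$\pm\eps$ of sign vectors with $\sum\eps_j=0$, so there are at least three of
them. For such an $\eps$, let $N_\eps$ be the open set of polygons, with any
$c$ near $\one$, in which the vectors $\eps_j\rho_j$ have pairwise positive
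inner products. Different pairs $\pm\eps$ give disjoint sets, and these sets
contain all the lined polygons. Orthogonal projection identifies the oriented
planes $(\eps_j\rho_j)^\perp$ with one another, so in ordinary cohomology
\begin{equation}\label{near}
\eps_jx_j=\eps_lx_l\quad\hbox{on } N_\eps.
\end{equation}

\begin{Lemma}\label{adm}
If $n\geq6$ and $\delta>0$ is small, the residual action on
$\pol(\one+\delta e_n)$ is admissible.
\end{Lemma}

\begin{proof}
Let $c$ range over a small closed ball about $\one$. The polygons that are
not lined form a smooth family of symplectic manifolds with circle action.
Choose invariant compatible almost complex structures on them, smoothly in
$c$. The complement $Z$ of the union of the $N_\eps$ is a compact subset of
this family. By the monotonicity lemma \cite[Prop.~4.3.1]{Si}, there is
$\sigma>0$, independent of $c$, such that every nonconstant holomorphic
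sphere meeting $Z$ has area at least $\sigma$.

For small $\delta>0$ the spaces $\pol(\one+\delta e_n)$ are equivariant
deformations of one another. So by (Q1), if $\Gamma_b\neq0$ for one of them,
then $b$ is the class of a stable map in each of them. Its area
$c_1(b)+\delta b_n$ is positive, and letting $\delta\to0$ gives
$c_1(b)\geq0$. If $c_1(b)=0$, the area is eventually less than $\sigma$. The
stable map then misses $Z$, and being connected it lies in a single $N_\eps$.
By (\ref{near}), $b$ is a multiple of $\eps$.
\end{proof}

\begin{Lemma}\label{isolated}
Each lined polygon of $\pol(\one)$ is isolated in its level set of $h_\one$.
\end{Lemma}

\begin{proof}
Over the lined polygon with signs $\eps$ lies one orbit of $T$. Its
stabilizer is the circle $C$ that turns each $I_j$ through $\eps_j$ times a
common angle. There are only finitely many nonfree orbits at this moment
value, so $\hat T$ preserves this one, with stabilizer a $2$-torus
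$C\times C'$. The symplectic slice is that of $SO(3)$ acting on $(S^2)^n$ at
the lined polygon. It is a sum $W_+\oplus W_-$ of two complex spaces of
dimension $n/2-1$, on which $C$ has weights $1$ and $-1$.

We apply the local normal form for moment maps \cite{GS2} to the family
$\pol(a(c))$. Its proof, by Moser's method, works with parameters. For $c$
near $\one$ it describes $\pol(c)$ near the lined polygon as
$$\big\{(v_+,v_-)\in W_+\oplus W_- :\ |v_+|^2-|v_-|^2=\eps\cdot c\big\}\big/\,C,$$
with $v_\pm$ in a fixed small ball. Up to a constant depending on $c$, we
have $h_c=Q_+(v_+)+Q_-(v_-)$, where the Hermitian forms $Q_\pm$ are
determined by the weights of $C'$.

We claim that $Q_+$ is a multiple of $|v_+|^2$. This is clear for $n=4$, so
let $n\geq6$. Renumber the edges so that $\eps_n=1$, and take
$c=\one+\delta e_n$ with $\delta>0$ small and rational. By lemma \ref{adm},
the results of section \ref{quantum} apply to $\pol(c)$. Since
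$\eps\cdot c=\delta$, the sign vector $\eps$ is positive, and the locus
$v_-=0$ is an invariant copy of the projective space $P(W_+)$ inside
$N_\eps$.

Suppose $Q_+$ has two different eigenvalues. They give two fixed points in
$P(W_+)$ with different values of $h_c$, lying in fixed components $F$ and
$F'$. By (\ref{near}), the equivariant class $\eps_jx_j-\eps_lx_l$ restricts
to a multiple of $t$ on $P(W_+)$. So $w(F')-w(F)=s\eps$ for some $s$, and
$s\neq0$ because $h_c$ separates the two points. Put $y_j=\eps_jw_j(F)$. By
corollary \ref{flows}, both $y_j^2$ and $(y_j+s)^2$ are independent of $j$,
and hence so is $y_j$. Thus $w(F)$ and $w(F')$ are distinct multiples of
$\eps$. This contradicts lemma \ref{key}, and proves the claim.

The same argument with $-\eps$ shows that $Q_-$ is a multiple of $|v_-|^2$.
For $c=\one$ we have $|v_+|=|v_-|$, so $h_\one$ is a constant plus
$\lambda|v_+|^2$ for some $\lambda$. If $\lambda$ were zero, a circle in
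$C\times C'$ would act trivially on the slice, and $\hat T$ would not act
effectively. So $\lambda\neq0$, which proves the lemma.
\end{proof}

The final step extends the way Hausmann and Tolman used three lined polygons
in the case $n=4$.

\begin{Theorem}\label{bending}
On every smooth polygon space, every maximal bending torus is a maximal
Hamiltonian torus.
\end{Theorem}

\begin{proof}
A maximal bending torus $T$ comes from a partition $I_1,\ldots,I_n$ as above.
If $n\leq3$, then $T$ has half the dimension of the space, which is the most
a Hamiltonian torus can have. If $n\geq4$, no union $I_j\cup I_l$ is
lopsided, since bending it would enlarge $T$. So the intervals $J_{I_j}$ meet
pairwise, and hence have a common point. If $T$ were not a maximal
Hamiltonian torus, $(*)$ would hold.

We have seen that $(*)$ is impossible for odd $n$. For even $n$, lemmas
\ref{reduce} and \ref{isolated} show that each lined polygon is an entire
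level set of $h_\one$. Its complement in $\pol(\one)$ is connected, since it
contains the connected dense set of configurations of distinct points. So
each lined polygon is the unique maximum or the unique minimum of $h_\one$.
But there are at least three of them.
\end{proof}

The proof shows that $T$ is a maximal Hamiltonian torus whenever $n\geq4$ and
the intervals have a common point. For example, take $r\geq2$ edges of length
$4$, $r$ of length $6$, and $2r+1$ of length $7$. For $0\leq j\leq r$, form
$j$ pairs of lengths $\{4,6\}$, and pair each remaining edge of length $4$ or
$6$ with one of length $7$. All the intervals contain $7$. So this one
polygon space has maximal Hamiltonian tori of every dimension from $r$ to
$2r$.

\end{document}
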